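# The approximation threshold for hitting the copies of a tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fixed tree $T$ on $k$ vertices, $T$-Transversal asks for a smallest set of vertices that meets every copy of $T$ in a given graph. A $k$-approximation is trivial, and the best ratio attainable for all $k$-vertex trees was known only to lie between about $k/2$ and $k-1/2$. We show that, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, it is $k-\widetilde\Theta(\sqrt k)$. For some trees the problem is NP-hard to approximate within $k-\sqrt{2k}-6$, while every tree admits a randomised $(k-\Omega(\sqrt k/\log^{14}k))$-approximation. When vertices carry weights the answer is different: the threshold is $k-\Theta(1)$.

## 1 Introduction and motivation

Many covering problems on graphs ask us to destroy all occurrences of a small pattern by deleting few vertices. Vertex Cover is the case of a single edge, and deletion to bounded degree is the case of a star.

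**Definition (transversal).** A *copy* of a graph $H$ in $G$ is a subgraph of $G$, not necessarily induced, that is isomorphic to $H$. An *$H$-transversal* is a set of vertices that meets every copy.

If $H$ has $k$ vertices, deleting a maximal family of disjoint copies gives a $k$-approximation to the smallest $H$-transversal. Guruswami and Lee [7] proved that this is essentially optimal whenever $H$ is 2-connected.

Trees appeared to be much easier. Stars [7] and paths [12] admit $O(\log k)$-approximations, and it was asked whether all trees do (see [5]). Lee and Wang [13] refuted this by showing that double stars are NP-hard to approximate within $k/2-1-\varepsilon$. The work of Karthik and Minzer [10] removes the $-1$. On the algorithmic side, Brüstle, Elbaz, Hatami, Kocer and Ma [2] gave a $(k-1/2)$-approximation for every tree, which also handles vertex weights. To our knowledge these are the best known bounds. They leave open whether the trivial ratio can be improved for all trees by a constant factor, or even by an additive term that grows with $k$.

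**Our contribution.** We answer both questions, with and without weights.

In Section 3 we give two reductions. The first shows that some trees are NP-hard to approximate within $k-\sqrt{2k}-6$, so no constant-factor improvement is possible. The second shows that, with weights, some trees are NP-hard to approximate within $k-24$. The algorithm of [2] is therefore optimal for the weighted problem up to an additive constant.

In Section 4 we give a randomised algorithm for the unweighted problem with ratio $k-\Omega(\sqrt k/\log^{14}k)$ for every tree. This matches the first reduction up to a polylogarithmic factor in the second-order term.

## 2 Preliminaries

Graphs are finite and simple. The tree $T$ is fixed and has $k$ vertices, and the degree of a polynomial running time may depend on $k$. Unless we say otherwise, *copy* and *transversal* refer to $T$. A vertex set *contains* a copy if the subgraph it induces does.

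> **$T$-Transversal**
> **Input:** A graph $G$.
> **Output:** A transversal of $G$ of minimum size.

In **Weighted $T$-Transversal** the vertices have nonnegative weights and we minimise the total weight.

We write $\mathrm{vc}(H)$ for the minimum size of a vertex cover of a hypergraph $H$. Our reductions start from the following result, stated in gap form.

**Theorem 2.1** ([10, Theorem 1.6], with the subsequent remark on removing weights). *For all $r\ge4$ and $\varepsilon>0$, given an $r$-uniform hypergraph $H$ and a number $B>0$, it is NP-hard to distinguish $\mathrm{vc}(H)\le B$ from $\mathrm{vc}(H)\ge(r-\varepsilon)B$.*

This was previously known with $r-1$ in place of $r$ [4], and under the Unique Games Conjecture [11].

## 3 Computational hardness

In both reductions, one edge of $T$ can be embedded only in prescribed places, and its position forces the rest of the embedding.

**Theorem 3.1.** *For every $k\ge36$ there is a $k$-vertex tree $T$ for which $T$-Transversal is NP-hard to approximate within $k-\sqrt{2k}-6$.*

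*Proof.* Let $d=\lceil\sqrt{k/2}\,\rceil$ and $r=k-2d-4$. Then $r>k-\sqrt{2k}-6$ and $2(d+1)\le r\le 2d(d+1)$. To form $T$, take a *central edge* and attach $d+1$ *middle vertices* to each end. Then distribute $r$ leaves among the middle vertices, giving each between $1$ and $d$.

Given an $r$-uniform hypergraph $H$, construct $G$ as follows. Start with the vertex set $V(H)$. For each hyperedge, add a copy of $T$, called a gadget, and identify its leaves with the vertices of the hyperedge.

Every non-central edge of $G$ is incident with a middle vertex, whose degree is at most $d+1$. Both ends of the central edge of $T$ have degree $d+2$, so every embedding maps it to the central edge of a gadget. The middle vertices of $T$ must then occupy all middle vertices of that gadget, and the leaves must occupy all their $r$ remaining neighbours.

Thus the copies of $T$ are exactly the gadgets. In a transversal, an internal vertex of a gadget can be exchanged for one of its leaves. So the optimum equals $\mathrm{vc}(H)$, and Theorem 2.1 applies. ∎

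With weights, a bounded number of internal vertices suffices. The proof uses the parity observation of Lee and Wang [13]: in a bipartite host, two vertices at odd distance are mapped to different sides.

**Theorem 3.2.** *For every $k\ge36$ there is a $k$-vertex tree $T$ for which Weighted $T$-Transversal is NP-hard to approximate within $k-24$.*

*Proof.* Let $r=\lfloor(k-20)/4\rfloor\ge4$. Take a central edge $yz$. At each of its ends attach two paths, called *legs*, of lengths $3$ and $6$. Call the far ends of the four legs *big*, and attach $r$ leaves to each. Finally attach $k-20-4r$ leaves to $y$. This is $T$. Deleting the big vertices and their leaves gives the *frame*, whose legs have lengths $2,5,2,5$.

Let $H_1$ be a 4-uniform hypergraph and $H_2$ an $r$-uniform hypergraph. For each $a\in V(H_1)$, the graph $G$ has a *fibre* consisting of:

- a *hub* $h_a$;
- a *variable* $(a,v)$ for each $v\in V(H_2)$;
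- for each $e\in E(H_2)$, a *centre* adjacent to $h_a$ and to the $r$ variables $(a,v)$ with $v\in e$.

For each hyperedge of $H_1$, add a frame and identify the ends of its legs with the four corresponding hubs. Variables have weight $1$. Every other vertex weighs more than all variables together.

Consider an embedding of $T$. An edge of $G$ with both ends of degree at least $3$ is either central in a frame or lies in a fibre.

Suppose that $yz$ is mapped into a fibre. One component of $T-yz$ avoids the hub of this fibre. It is therefore mapped into the bipartite graph formed by the centres and variables of the fibre. Its two big vertices are at distance $9$, so one of them is mapped to a centre. This vertex needs all $r+1$ neighbours of the centre, including the hub, which is a contradiction.

So $yz$ is mapped to the central edge of a frame, and the four legs of $T$ run along the four legs of the frame. A leg of length $3$ cannot use a leg of length $5$, because its big vertex would land on a vertex of degree $2$. Hence every leg uses a leg that is shorter by exactly one. Each big vertex is then mapped to a neighbour of a hub of degree at least $r+1$, that is, to a centre. Its leaves occupy the $r$ variables of that centre.

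Conversely, a frame together with one centre and its variables in each of the four fibres is a copy. Therefore a set $X$ of variables is a transversal if and only if
$$\{a: \{v:(a,v)\in X\}\text{ is a vertex cover of }H_2\}$$
is a vertex cover of $H_1$. The optimum is $\mathrm{vc}(H_1)\,\mathrm{vc}(H_2)$.

Obtain $H_1$ and $H_2$ by applying Theorem 2.1 to the same instance of SAT. For small $\varepsilon$ the resulting gap is $(4-\varepsilon)(r-\varepsilon)>k-24$. ∎

## 4 Approximability

Throughout this section $k$ exceeds a sufficiently large absolute constant, and
$$\ell=\lceil\log_2k\rceil,\qquad L=2\lceil\sqrt k\,\rceil,\qquad t=\lfloor\sqrt k/\ell^{14}\rfloor,\qquad f=\lfloor L/\ell^{12}\rfloor .$$
Constants hidden by $O$ and $\Omega$ are absolute.

Rounding the natural linear program will leave a transversal $P$ that contains all but fewer than $t$ vertices of every copy. We then either shrink $P$ by a factor $1-t/k$, or assemble parts of different copies into an inequality that strengthens the linear program. The main difficulty is that these parts may collide outside $P$. Section 4.2 shows that if collisions cannot be avoided, then they can be exploited by deleting a few vertices outside $P$. This is where unit weights matter.

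### 4.1 Preliminaries for the algorithm

**Lemma 4.1.** *Let $V_1,U\subseteq V(G)$, where every vertex of $V_1$ has fewer than $k$ neighbours in $U$. In expected polynomial time we can find $R\subseteq V_1$ with $|R|\ge|V_1|/4$ such that every $u\in U$ with at least $2\ell$ neighbours in $R$ has a neighbour in $V_1\setminus R$.*

*Proof.* Select each vertex of $V_1$ independently with probability $1/2$. If $u\in U$ has at least $2\ell$ neighbours in $V_1$ and all were selected, discard them all. A selected vertex is discarded with probability at most $k2^{1-2\ell}\le2/k$. So the remaining set is large enough with constant probability. ∎

**Lemma 4.2.** *Let $\Gamma$ have maximum degree at most $D$, and let $1\le d\le D$. Let $K\subseteq V(\Gamma)$, let $V_0$ be the set of vertices with at least $3d$ neighbours in $K$, and suppose that $K\setminus V_0\subseteq X\subseteq K$. Then we can compute $K'\subseteq K\setminus X$ such that all vertices of $K'$, and all but at most $(D/d)^2|X|$ vertices of $V_0$, have at least $d$ neighbours in $K'$.*

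*Proof.* Delete $X$ from $K$. Then repeatedly delete vertices with fewer than $d$ remaining neighbours, and say that $s$ vertices go in this second stage. Each has more than $2d$ edges to vertices deleted before it. Hence $2ds\le D|X|+ds$, so $s\le D|X|/d$.

A vertex of $V_0$ with fewer than $d$ neighbours in $K'$ has more than $2d$ deleted neighbours. There are at most $D(|X|+s)/(2d)\le(D/d)^2|X|$ such vertices. ∎

A set $Y$ *kills* a family of sets if it meets every member. In particular, every set kills the empty family. The next lemma is a compression argument in the style of [14].

**Lemma 4.3.** *Fix $N$ families of sets of size at most $f$. As $Y$ ranges over sets of size at most $y$, the collection of killed families takes at most $\binom{N+y}{y}f^y$ values. If $N\le kn$ and $y\ge n/k^3$ for some $n$, this is $e^{O(\ell y)}$.*

*Proof.* Order all families, members and elements. Start with $Y'=\emptyset$ and scan the families. While the current family is killed by $Y$ but not by $Y'$, take its first member disjoint from $Y'$, and add to $Y'$ an element of that member lying in $Y$. Record the index of the family and the position of the element in the member.

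At the end, $Y'$ and $Y$ kill the same families. The record determines $Y'$. It consists of a nondecreasing sequence of at most $y$ indices, each with a position in $\{1,\dots,f\}$. ∎

### 4.2 A gluing lemma

In this subsection $P$ and $Z$ are disjoint finite sets and $n=|P|$. "With high probability" refers to $n\to\infty$ with $k$ fixed, uniformly over all inputs. Put $L'=\lfloor L/(10\ell)\rfloor$. Given an integer $1\le h\le n/2$, a *sample* is a uniformly random $2h$-subset of $P$.

Suppose that each vertex $v$ of some $U\subseteq P$ has a family $\mathcal F_v$ of subsets of $Z$ of size at most $f$. We say that $Y$ kills $v$ if it kills $\mathcal F_v$. Given $W\subseteq U$, an $L'$-subset of $U\setminus W$ is *dangerous* if a single set of size at most $f$ kills all its vertices.

**Lemma 4.4.** *A randomised polynomial-time procedure computes $Y\subseteq Z$ and the set $W\subseteq U$ of vertices killed by $Y$. For large $n$, the following hold with probability at least $1-e^{-n^{1/3}}$.*

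1. *$|Y|=O\big(h|W|/(n\ell^{11})\big)$.*
2. *With probability at least $1-n^{-1/2}$ over a fresh sample, a greedily chosen maximal family of disjoint dangerous subsets of the sample covers fewer than $n/k^2$ vertices.*

*Proof.* Start with $Y=\emptyset$, and always let $W$ be the set killed by $Y$. Draw a sample and compute the greedy family. Call the draw *successful* if this family covers $x\ge n/k^2$ vertices. In that case, add to $Y$ a killing set for each member, which is at most $fx/L'$ vertices in all. Stop after $n$ consecutive unsuccessful draws. Each success enlarges $W$, so there are $O(n^2)$ draws.

In a state where a draw succeeds with probability at least $n^{-1/2}$, we stop with probability at most $e^{-\sqrt n}$. This gives (2).

For (1), fix the state before a draw and fix $x$. Apply Lemma 4.3 to the members of the families $\mathcal F_v$ that are disjoint from $Y$. The set of newly killed vertices is one of $e^{O(\ell fx/L')}\le e^{x/10}$ candidates, and these do not depend on the draw. A candidate of size $w\le xn/(20h)$ contains $x$ sampled vertices with probability at most
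$$\binom wx(2h/n)^x\le(e/10)^x .$$
Take a union bound over candidates, values $x\ge n/k^2$, and draws. Except with exponentially small probability, every success enlarges $W$ by at least $xn/(20h)$. Summing over successes gives $|Y|\le20fh|W|/(L'n)$. ∎

A *block* is a set $e\subseteq P\cup Z$ with two distinguished $L$-subsets of $e\cap P$, its *in-ports* and its *out-ports*. The two subsets may coincide. A *block system* consists of at most $2\ell$ explicitly listed families of blocks, called *types*. Each type is closed under exchanging in-ports with out-ports. Each type $\tau$ has a *cost* $z_\tau\ge1$, and its blocks satisfy $|e\cap Z|\le z_\tau$.

A *plan* is a rooted tree whose levels consist alternately of *junctions* and *slots*. The root is a junction, every junction has a child, and every slot has a type. The cost of the plan is the sum of the costs of its slots.

A *realisation* assigns distinct vertices $v_b\in P$ to the junctions $b$, and a block of the right type to each slot, subject to two conditions:

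- $v_b$ is an in-port of the blocks at the children of $b$, and an out-port of the block at its parent.
- Two blocks whose slots are adjacent to a common junction $b$ meet exactly in $v_b$. All other pairs of blocks are disjoint.

**Lemma 4.5.** *Suppose we are given a block system and a plan with $j$ slots and cost at most $f$, and that $n$ is sufficiently large in terms of $k$. In expected polynomial time we can find either*

- *a realisation, or*
- *a type $\tau$ and sets $R\subseteq P$, $Y\subseteq Z$ with $|R|\ge n/(j\ell^9)$ and $|Y|\le|R|/10$, such that $R\cup(Z\setminus Y)$ contains no block of type $\tau$.*

*Proof.* Both outputs can be verified, so it suffices to succeed with high probability in polynomial time. Note that $j\le f$, and put $h=\lfloor n/(j\ell^6)\rfloor$.

**Step 1: processing the junctions.** We process the junctions in an order in which descendants precede their ancestors. Each junction will receive a *reservoir* $S_b\subseteq P$ and will *record* some dangerous sets. We maintain a set of *live* vertices, initially $P$. Let $P_b$ be the live set when we reach $b$.

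A block is *admissible for $b$* if it satisfies three conditions:

- it avoids all earlier reservoirs;
- it contains no dangerous set recorded by an earlier junction;
- it has at least $L/2$ out-ports in $P_b$.

Order the $d_b$ children of $b$. For $0\le r\le d_b$, an *$r$-fan at $v$* is a sequence of $r$ admissible blocks that have the types of the first $r$ children, have $v$ as an in-port, and pairwise meet exactly in $v$. The fan *lies in* $S$ if all its vertices in $P\setminus\{v\}$ belong to $S$.

Let $m_b$ be the least power of two exceeding $d_b\ell^3$. A *bundle* is a uniformly random sequence of $m_b$ disjoint samples. It has at most $4n/\ell^3$ vertices. To *test* a bundle on a set $U$, apply Lemma 4.4, with $\mathcal F_v$ consisting of the $Z$-parts of the $d_b$-fans at $v$ that lie in the union of the bundle. The test *passes* if $|W|\le|U|/2$.

Start with $U=P_b$, and test fresh bundles on $U$ as long as $|U|>n/k^2$.

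- When a test passes, *accept* the bundle, record the dangerous sets of this test, and replace $U$ by $W$.
- If $n$ consecutive tests fail, declare $b$ *stuck* and stop testing.

Let $U_b$ be the final set $U$. Let $S_b$ consist of the vertices of the accepted bundles that lie in no earlier reservoir. Remove $U_b\cup S_b$ from the live set.

Each junction accepts at most $2\ell$ bundles, so the reservoirs have at most $8j\ell^4h\le8n/\ell^2$ vertices in total. With high probability, the conclusions of Lemma 4.4 hold in every test. Also with high probability, for every stuck $b$, a fresh test on $U_b$ passes with probability less than $n^{-1/2}$. We assume both.

**Step 2: if a live vertex remains, there is a realisation.** Assign such a vertex to the root. It lies in $U\setminus W$ for a bundle accepted by the root, so it has a full fan in that bundle. Assign this fan to the children of the root.

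Continue downwards, one junction at a time. Suppose the parent of $b$ has received a block $e$. Let $F$ be the set of vertices of $Z$ used so far, so that $|F|\le f$.

Since $e$ is admissible for a junction processed after $b$, it has at least $L/2$ out-ports in $P_b\setminus U_b$. Each of them lies in $U\setminus W$ for one of the bundles accepted by $b$. As $e$ contains no dangerous set recorded by $b$, the set $F$ kills fewer than $L'$ of them per bundle. At least $L/2-2\ell L'>j$ ports remain. Choose one that is not yet assigned to a junction as $v_b$. Use a $d_b$-fan at $v_b$ that avoids $F$ and lies in the corresponding bundle.

The $Z$-parts of all blocks are disjoint by construction. The fan at $v_b$ lies in $S_b$, and the reservoirs are disjoint. The root vertex is in no reservoir. Every other $v_b$ is in the reservoir of the junction directly above $b$, and belongs to only one block of that junction's fan. So we have a realisation.

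**Step 3: ranks.** Suppose now that no live vertex remains. Then the disjoint sets $U_b$ of the stuck junctions cover at least $n/2$ vertices. There are at most $\ell$ values of $m_b$. So for some $m$, the stuck junctions with $m_b=m$ have sets $U_b$ of total size at least $n/(2\ell)$. Let $V$ be the union of these sets, minus all reservoirs.

For $v\in V\cap U_b$, put $d(v)=d_b$. Let the *rank* $r(v,S,Y)$ be the largest $r$ such that $v$ has an $r$-fan for $b$ that lies in $S$ and avoids $Y$. It is nondecreasing in $S$ and nonincreasing in $Y$.

Draw one fresh bundle $(C_1,\dots,C_m)$, and put $D_s=C_1\cup\dots\cup C_s$. Test it on each of the chosen sets $U_b$. With high probability all these tests fail and satisfy Lemma 4.4. The union $Y_0$ of the sets $Y$ they produce then has size $O(h/\ell^{11})$, and
$$|\{v\in V: r(v,D_m,Y_0)<d(v)\}|\ \ge\ \frac n{4\ell}-\frac{8n}{\ell^2}\ \ge\ \frac n{5\ell}. \tag{1}$$

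For $H\subseteq C_s$, let $A_s(\tau,Y,H)$ be the set of $v\in V$ such that
$$r:=r(v,D_{s-1},Y)=r(v,D_{s-1}\cup H,Y)<d(v)$$
and child number $r+1$ of the junction of $v$ has type $\tau$. Also let
$$B_s(\tau,Y,Y')=\{v\in A_s(\tau,Y,\emptyset): r(v,D_{s-1},Y')<r(v,D_{s-1},Y)\}.$$

Put $y=\lfloor h/\ell^8\rfloor$. With high probability the following hold for every $s$, where $Y,Y'$ range over subsets of $Z$ of size at most $y$.

- **(E1)** At least half of the $h$-subsets $H\subseteq C_s$ have this property: for all $\tau,Y$, the densities of $A_s(\tau,Y,H)$ in $C_s\setminus H$ and in $P\setminus(D_{s-1}\cup H)$ differ by at most $\ell^{-3}$.
- **(E2)** For all $\tau,Y,Y'$, the densities of $B_s(\tau,Y,Y')$ in $C_s$ and in $P\setminus D_{s-1}$ differ by at most $\ell^{-3}$.
- **(E3)** We can find at most $n/k$ vertices that meet every recorded dangerous subset of $C_s$.

For (E1), choose $H$ at random and condition on $D_{s-1}$ and $H$. The set $A_s(\tau,Y,H)$ is determined by $\tau$ and by which of at most $2jn$ fixed families are killed by $Y$. These are the families of $Z$-parts of $r$-fans at $v$ lying in $D_{s-1}$, and those lying in $D_{s-1}\cup H$. By Lemma 4.3 there are $e^{O(h/\ell^7)}$ possible sets.

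Now $C_s\setminus H$ is a uniform $h$-subset of the remaining vertices. By Hoeffding's inequality for sampling without replacement [9], each possible set violates the bound with probability at most $2e^{-2h/\ell^6}$. A union bound and Markov's inequality give (E1). The same union bound, conditioning only on $D_{s-1}$, gives (E2). Finally, (E3) follows from Lemma 4.4(2), since at most $2\ell j$ bundles were accepted.

**Step 4: descent.** Start with $(s,Y)=(m,Y_0)$. In each round we either produce the second output, or decrease $s$ by one and possibly enlarge $Y$ so that
$$\Phi=\sum_{v\in V}r(v,D_s,Y)$$
falls by at least $n/\ell^3$. Initially $\Phi<nm/\ell^3$, so an output is produced within $m$ rounds. We check at the end that all sets $Y,Y'$ involved have size at most $y$.

If replacing $D_s$ by $D_{s-1}$ lowers at least $n/\ell^3$ ranks, simply decrease $s$.

Otherwise, by (1) and monotonicity, at least $n/(10\ell)$ vertices outside the bundle satisfy $r(v,D_{s-1},Y)=r(v,D_s,Y)<d(v)$. For some $\tau$, at least $n/(20\ell^2)$ of them belong to $A_s(\tau,Y,H)$ for every $H\subseteq C_s$. By (E1), a random $h$-set $H\subseteq C_s$ and a random $v\in C_s\setminus H$ satisfy $v\in A_s(\tau,Y,H)$ with probability at least $1/(50\ell^2)$.

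We now symmetrise, as in [16]. The set $H^+=H\cup\{v\}$ is a uniform $(h+1)$-subset of $C_s$, and $v$ is uniform in $H^+$. Adding $v$ to $H$ does not change the rank of $v$. Hence
$$\mathbb E\,|H^+\cap A_s(\tau,Y,H^+)|\ge h/(50\ell^2).$$
By repeated sampling, find $H^+$ for which this intersection has at least $h/(100\ell^2)$ vertices. Remove from it the vertices given by (E3). We obtain a set $A$ with $|A|\ge h/(200\ell^2)$ that contains no recorded dangerous set.

Consider a block $e\subseteq A\cup Z$. Order each of its two port sets by the time at which the junction of the port was processed. Exchange the sets if necessary, so that the $(L/2)$-th in-port is no later than the $(L/2)$-th out-port. If $v\in U_b$ is one of the first $L/2$ in-ports, then the last $L/2$ out-ports lie in $P_b$. So $e$ is admissible for $b$. Call these $L/2$ in-ports *good*.

While fewer than half of the vertices of $A$ are marked, let $R$ be the set of unmarked vertices. Look for a block of type $\tau$ in $R\cup(Z\setminus Y)$, and mark its good ports. If there is no such block, output $(\tau,R,Y)$. This output is valid because $|R|\ge h/(400\ell^2)$ and $|Y|\le y$.

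Otherwise we finish after choosing at most $4h/L$ blocks. Let $Y'$ be the union of $Y$ and their $Z$-parts.

Every marked vertex $v$ belongs to $B_s(\tau,Y,Y')$. To see this, let $r=r(v,D_{s-1},Y)$. If an $r$-fan at $v$ lying in $D_{s-1}$ avoided $Y'$, we could append the block that marked $v$. This would give an $(r+1)$-fan lying in $D_{s-1}\cup H^+$ and avoiding $Y$, contrary to $v\in A_s(\tau,Y,H^+)$.

Thus $B_s(\tau,Y,Y')$ has density at least $1/(800\ell^2)$ in $C_s$. By (E2) it has at least $n/\ell^3$ vertices. So passing to $(s-1,Y')$ lowers $\Phi$ as required.

It remains to bound $|Y'|$, which we do by induction over the rounds. For $v\in V$ of current rank $r$, let $\psi(v)$ be the total cost of the first $\min\{r+1,d(v)\}$ children of its junction. The sum $\sum_v\psi(v)$ is at most $fn$ and never increases. A completed round that uses blocks of type $\tau$ lowers it by at least $z_\tau n/\ell^3$. So the costs $z_\tau$ of these rounds add up to at most $f\ell^3$. Including the current round,
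$$|Y'|\le|Y_0|+\frac{4h}{L}(f\ell^3+f)=O(h/\ell^9),$$
which is at most $y$. ∎

### 4.3 A smaller transversal or a stronger inequality

A *light inequality* for $G$ is a nonnegative rational weighting of $V(G)$, of total weight at most $k-t$, under which every transversal has weight at least $1$. This is a version of the good subgraphs of [2] with no bound on the size of the support. The device of giving weight $1/2$ to interchangeable branches also appears in [2].

**Proposition 4.6.** *There is $n_0=n_0(k)$ with the following property. Let $V(G)$ be partitioned into $P$ and $Z$, where $n=|P|\ge n_0$ and every copy has fewer than $t$ vertices in $Z$. In expected polynomial time we can find either a transversal of size at most $(1-t/k)n$, or a light inequality of polynomial encoding length.*

*Proof.* Put $\mu=tn/k$, so that $L\mu=O(n/\ell^{14})$. We argue under the following assumption.

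> $(*)$ If $R\subseteq P$, $Y\subseteq Z$ and $|R|\ge\mu+|Y|$, then $R\cup(Z\setminus Y)$ contains a copy.

We apply $(*)$ only to explicitly computed sets. If an application fails, then $(P\setminus R)\cup Y$ is the required transversal and we stop.

If $T$ has a matching of size $t$, then every copy has an edge inside $P$. In that case $(*)$ implies that independent subsets of $P$ have fewer than $\mu$ vertices. This applies in Cases 1 and 2 below.

A *support* is a vertex of $T$ adjacent to a leaf. A *thread* is a component of the subgraph of $T$ induced by its vertices of degree $2$.

**Case 1: $T$ has at least $2t$ supports.**

Fewer than $\mu$ vertices of $P$ have $k$ or more neighbours in $Z$. Otherwise $(*)$ gives a copy in which more than $t$ supports have this property. Moving one leaf of each into $Z$ would then contradict the hypothesis.

Let $\Gamma$ be an edge-maximal spanning subgraph of $G[P]$ with maximum degree at most $D=60L$. The vertices of $\Gamma$-degree less than $D$ induce in $G$ a graph of maximum degree less than $D$. Colouring it greedily shows that there are fewer than $D\mu$ of them.

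By choosing a random half of $P$, find $K_0$ with $|K_0|\le2n/3$ such that all but $n/10^4$ vertices of $P$ have at least $18L$ $\Gamma$-neighbours in $K_0$. Apply Lemma 4.2 to $K_0$ with $d=6L$, taking the exceptional vertices of $K_0$ as $X$. We obtain disjoint sets $K\subseteq K_0$ and $V_1\subseteq P\setminus K_0$ such that:

- $|V_1|\ge n/4$;
- every vertex of $K\cup V_1$ has at least $6L$ $\Gamma$-neighbours in $K$;
- every vertex of $V_1$ has fewer than $k$ neighbours in $Z$.

Lemma 4.1 with $U=Z$ now gives $R\subseteq V_1$ with $|R|\ge n/16$.

Root $T$, and take a lowest vertex whose subtree has at least $L$ vertices. This vertex and the subtrees of some of its children form a rooted tree $Q$ with $L\le|Q|<2L$.

Given a copy in $R\cup Z$, a *head* is a vertex of $Q$ that is mapped to $P$ while all its proper ancestors in $Q$ are mapped to $Z$. Its *branch* is its subtree in $Q$. The branches are disjoint and cover all but fewer than $t$ vertices of $Q$. A branch is *small* if it has fewer than $10^5$ vertices, and *large* otherwise.

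*Suppose that we meet a copy whose small branches cover at least $L/3$ vertices.* Then the root of $Q$ is not a head, so the parents of all heads are mapped to $Z$. Group the small branches by parent and by rooted isomorphism type. There are $O(t)$ groups, so the groups with at least $2\ell$ members contain $\Omega(L)$ branches in total.

The parent of each such group has a neighbour in $V_1\setminus R$. Extend this neighbour greedily into $K$ to form a *spare* branch of the same type. The spare is disjoint from the copy.

Give weight $1/2$ to the vertices of these groups and of their spares, adding weights where spares overlap. Give weight $1$ to the rest of the copy. A set of weight less than $1$ contains at most one weighted vertex, and that vertex has weight $1/2$. If it lies in the copy, a spare repairs the damage. So the set is not a transversal. The total weight is $k-\Omega(L)\le k-t$, and we have a light inequality.

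*Suppose instead that we meet no such copy.* Repeatedly find a copy in $R\cup Z$ and remove the heads of its large branches from $R$, until at least $n/32$ heads have been removed.

Let there be $M$ copies, and let $X_i$ be the vertex set of copy $i$ without the non-head vertices of its large branches. Put $b_i=k-|X_i|$. Then $b_i\ge L/4$, and $b_i$ is at least $99999$ times the number of large branches of copy $i$. Consequently $900n\le\frac12\sum_ib_i$.

Let $X$ be a transversal. Apply Lemma 4.2 to $K$ and $X\cap K$ with $d=2L$. It gives $K'\subseteq K\setminus X$ such that all vertices of $K'$, and all but $900|X\cap K|$ vertices of $V_1$, have at least $2L$ neighbours in $K'$.

Suppose that $X$ misses $X_i$. Then the head of some large branch of copy $i$ is one of the exceptional vertices, since otherwise we could regrow all the large branches greedily in $K'$. Different copies have different heads of large branches, so
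$$\sum_{i=1}^M|X\cap X_i|+900\,|X\cap K|\ge M .$$
After division by $M$, the total weight is at most $k-\frac1{2M}\sum_ib_i\le k-L/8$. This is a light inequality.

**Case 2: some thread has at least $6t+1$ vertices.**

Let $x_{-3t},\dots,x_{3t}$ be consecutive vertices of this thread. Deleting the $x_i$ with $|i|<2t$ leaves two trees $T^-$ and $T^+$, which we root at $x_{-2t}$ and $x_{2t}$.

We use the classical embedding of trees by greedy colouring [8]. Remove $q$ successive maximal independent sets from a set $R\subseteq P$. This removes fewer than $q\mu$ vertices. Any rooted tree with at most $q$ non-root vertices can then be embedded with its root at any remaining vertex: place each further vertex in its own removed set, using an earlier set than the one used by its parent.

It follows that if $|R|\ge(t+1)\mu+|Y|$, then $R\cup(Z\setminus Y)$ contains a copy of $T^+$ with its root in $R$ and fewer than $t$ vertices in $Z$. Indeed, remove $t$ independent sets and apply $(*)$ to the rest. Some $x_i$ with $2t\le i\le3t$ is mapped to $R$, and we regrow $x_{i-1},\dots,x_{2t}$ in the removed sets. The same holds for $T^-$.

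Define one type of block, of cost $2t$. A block is the union of:

- a path on $2t$ vertices of $P$, with ends $u$ and $v$;
- $L$ further neighbours of $u$ in $P$, which form both port sets;
- copies of $T^+$ and $T^-$ rooted at $v$, each with fewer than $t$ vertices in $Z$. They may meet each other, but they avoid the ports and the rest of the path.

Apply Lemma 4.5 to the plan with one junction and three slots. Suppose that it returns $(R,Y)$, with $|R|\ge n/(3\ell^9)$. Remove $L+2t$ independent sets from $R$, leaving $R'$ with $|R'|\ge0.9|R|$. By the preceding paragraph, fewer than $(t+1)\mu+|Y|\le|R|/5$ vertices of $R'$ fail to be the root of a suitable $T^+$ in $R'\cup(Z\setminus Y)$. The same holds for $T^-$. So some vertex is the root of both. Growing the path and the ports in the removed sets gives a block, a contradiction.

We therefore obtain three blocks that meet only in a common port $c$. Give $c$ weight $1$, each path vertex weight $1/2$, and each non-root vertex of the six rooted trees weight $1/3$, adding weights on overlaps. The total is $1+3t+(k-4t-1)=k-t$.

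Let $X$ be a transversal that avoids $c$. Let $I^\pm$ be the set of blocks in which $X$ misses both the path and the copy of $T^\pm$. If $I^+$ or $I^-$ is empty, then $X$ has weight at least $1/3$ in each block. Otherwise $I^+$ and $I^-$ are the same singleton, because two different blocks would combine through $c$ into a copy of $T$. Then $X$ has weight at least $1/2$ in each of the other two blocks. So we have a light inequality.

**Case 3: $T$ has fewer than $2t$ supports, and every thread has at most $6t$ vertices.**

Deleting the leaves of $T$ gives a tree with fewer than $2t$ leaves. Hence every vertex of $T$ has fewer than $2t$ non-leaf neighbours, and fewer than $4t$ vertices have degree at least $3$. Each thread contains a support or joins two vertices of degree at least $3$, so there are fewer than $6t$ threads.

It follows that $T$ has at least $k/2$ leaves, and some vertex $w$ is adjacent to $\lambda\ge k/(4t)\ge3L$ of them. Let $T'$ be $T$ with one more leaf at $w$. A copy of $T'$ gives a light inequality: put weight $1/2$ on the $\lambda+1$ leaves at $w$ and weight $1$ on its other vertices, for a total of $k-(\lambda-1)/2$. So it suffices to find a copy of $T'$.

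Let $P'$ be the set of vertices of $P$ of degree at least $k$ in $G$. If $|P'|<n/2$, apply Lemma 4.1 with $V_1=P\setminus P'$ and $U=V(G)$, and find a copy in $R\cup Z$. The image of $w$ has a neighbour in $V_1\setminus R$, which gives $T'$. So assume that $|P'|\ge n/2$. We shall apply Lemma 4.5 to $P'$ and $Z$.

*The plan.* Root $T$ at $w$, and call a vertex even or odd according to its depth. Every edge has exactly one odd end. We partition the edges not incident with odd leaves into slots of two kinds.

First, each odd vertex of degree at least $3$ gives a *star slot*, consisting of its incident edges.

Second, the edges incident with the odd vertices of one thread form a path of even length. Let $N_2$ be the number of vertices of degree $2$, and let $\Lambda$ be the largest power of two not exceeding $\max\{2,N_2/(8t)\}$. Cut each such path into *path slots* of length $\Lambda$, and at most $\ell$ shorter path slots whose lengths are powers $2^i$ with $i\ge1$.

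There are $O(t\ell)$ slots in all, and they meet only in even vertices. The junctions are the vertices that are the top vertex of some slot. This defines a plan with root $w$. If there are no slots, then $T$ is a star and any vertex of $P'$ gives $T'$.

*The types.* List the odd vertices of degree at least $3$ as $a_1,a_2,\dots$, in nonincreasing order of degree. The slots of the $a_i$ with $2^q\le i<2^{q+1}$ share a type, of cost $2+t/2^q$. Its blocks are the stars in $G[P'\cup Z]$ with $\max\{\deg_T a_{2^q},L\}$ leaves and at most $2+t/2^q$ vertices in $Z$. Some $L$ leaves in $P'$ form both port sets.

Path slots have one type for each length, of cost $2$. For length $2$, a block is a star in $G[P'\cup Z]$ with $L$ leaves in $P'$, which form both port sets. For length $2^i\ge4$, a block is a path in $G[P'\cup Z]$ on $2^i-1$ vertices, with inner vertices in $P'$ and with $L$ leaves from $P'$ attached at each end. The two sets of leaves are the port sets.

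There are at most $2\ell$ types, and the plan has cost $O(t\ell)$, which is at most $f$.

*Every type is available.* Suppose that Lemma 4.5 returns $(\tau,R,Y)$. Then $|R|=\Omega(n/(t\ell^{10}))$, so $|R|\ge10\mu$ and $|R|\ge3(\mu+|Y|)$. We obtain a contradiction by finding a block of every type in $R\cup(Z\setminus Y)$.

Take a copy in this set. The image of $w$ has at least $2L$ neighbours in $R$, which provides all the required stars with at most $2L$ leaves.

Now suppose that $\deg_Ta_{2^q}>2L$. Since $T$ is a tree, at most $2^q+t$ of its edges join the pairwise non-adjacent vertices $a_1,\dots,a_{2^q}$ to vertices mapped to $Z$. So one of these $a_i$ has at most $1+t/2^q$ such neighbours. It is the centre of the required star.

For path types of length $2^i\ge4$ we use a greedy colouring argument as in [15]. Call $u\in Z\setminus Y$ *closed in* $S\subseteq R$ if it has at least $2L$ neighbours in $P$ and they all lie in $S$.

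Every $S\subseteq R$ with $|S|\ge\mu+|Y|$ has a closed vertex. Indeed, take a copy in $S\cup(Z\setminus Y)$. Unless we have found $T'$, all neighbours of the image of $w$ lie in this copy. The image then has degree less than $k$, so it lies in $Z\setminus Y$ and is closed in $S$.

Choose $S_1\subseteq R$, and then $S_2\subseteq R\setminus S_1$, maximal with no closed vertex. Each has fewer than $\mu+|Y|$ vertices, so $(*)$ applies to $R\setminus(S_1\cup S_2)$ and $Y$. Since $\Lambda\ge4$, we have $N_2\ge32t$. The threads of the resulting copy therefore contain a path in $P'$ with at least $(N_2-t)/(7t)\ge\Lambda$ vertices.

Take a subpath on $2^i-3$ vertices, with ends $v_1$ and $v_2$. By maximality, for $c=1,2$ some neighbour $u_c$ of $v_c$ is closed in $S_c\cup\{v_c\}$. The vertices $u_1$ and $u_2$ are distinct, and $u_c$ has at least $L$ neighbours in $S_c$. This gives the required block.

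*Assembly.* We thus obtain a realisation. Embed each slot in its block, mapping each junction $b$ to $v_b$. Map the other non-leaf neighbours of a star centre, and the lower end of a path slot that is not a junction, to unused ports. Map the leaves adjacent to a star centre to the remaining leaves of its block.

This embeds $T$ without its odd leaves. The vertex $w$ and the parents of all odd leaves are mapped to $P'$, where degrees are at least $k$. So we can add the odd leaves, and one more leaf at $w$, greedily. This gives $T'$. ∎

### 4.4 The approximation algorithm

We combine Proposition 4.6 with the iterated rounding of [1, 2] and the round-or-cut method of [3].

**Theorem 4.7.** *For every sufficiently large $k$ and every $k$-vertex tree $T$, there is a randomised algorithm for $T$-Transversal that runs in expected polynomial time and always achieves the ratio*
$$k-t+1=k-\Omega(\sqrt k/\log^{14}k).$$

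*Proof.* By exhaustive search we may assume that $\mathrm{OPT}\ge n_0$. For $B=1,2,\dots$, consider the polytope of vectors $x\in[0,1]^{V(G)}$ such that:

- $\sum_vx_v\le B$;
- $\sum_{v\in C}x_v\ge1$ for every copy $C$;
- $a\cdot x\ge1$ for every light inequality $a$ within the encoding bound of Proposition 4.6.

We describe a routine that, given $x$, finds either a violated constraint or a transversal of size at most $(k-t)B+n_0$. All constraints other than the light inequalities can be checked directly, so assume that they hold.

Delete all vertices with $x_v\ge1/(k-t)$. Then repeatedly compute an optimal fractional transversal of the remaining graph, and delete a vertex of value at least $1/(k-t)$, until there is none. Let $S$ be the set of deleted vertices and $G'=G-S$. Let $\nu$ be the value of the final fractional transversal, and let $P$ be its support.

Every deletion lowers the value by at least $1/(k-t)$, so $|S|\le(k-t)(B-\nu)$. Every copy in $G'$ has more than $k-t$ vertices in $P$. By complementary slackness, an optimal fractional packing of copies puts load exactly $1$ on each vertex of $P$, so $|P|\le k\nu$.

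If $|P|<n_0$, return $S\cup P$. Otherwise apply Proposition 4.6 to $G'$, with $Z=V(G')\setminus P$.

- If it gives a transversal of $G'$, this has size at most $(k-t)\nu$. Return its union with $S$.
- If it gives a light inequality $a$, then $a$ is also a light inequality for $G$. The original vector satisfies $x_v<1/(k-t)$ on $G'$, so $a\cdot x<1$. Return this violated constraint.

Run the ellipsoid method [6, Chapter 6] with this routine as its separation oracle. After polynomially many calls, either the routine has returned a transversal or the polytope is shown to be empty. The polytope is nonempty when $B=\mathrm{OPT}$. So we stop with some $B\le\mathrm{OPT}$ and a transversal of size at most $(k-t)\mathrm{OPT}+n_0\le(k-t+1)\mathrm{OPT}$. ∎

**Corollary 4.8.** *Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the best ratio attainable in randomised polynomial time for all $k$-vertex trees is $k-\widetilde\Theta(\sqrt k)$ for $T$-Transversal, and $k-\Theta(1)$ for Weighted $T$-Transversal.*

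*Proof.* For the first claim, combine Theorems 3.1 and 4.7. For the second, combine Theorem 3.2 with the $(k-1/2)$-approximation of [2]. ∎

## 5 Conclusions and open problems

To first order, trees are as hard to hit as 2-connected patterns. The possible saving over the trivial ratio is $k^{1/2+o(1)}$ without weights, and lies between $1/2$ and $24$ with weights. In particular, for the trees of Theorem 3.2 with $k$ large, the weighted problem is strictly harder to approximate than the unweighted one unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

Our unweighted bounds on the saving differ by a factor $O(\log^{14}k)$, which we have not tried to optimise. It remains open whether the saving is $\Theta(\sqrt k)$, and whether it can be achieved deterministically or in time $g(k)|V(G)|^{O(1)}$ for some function $g$. Our results concern the hardest trees of each order. Determining the threshold of each individual tree is also open.

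## References

1. R. Aharoni, R. Holzman and M. Krivelevich. On a theorem of Lovász on covers in $r$-partite hypergraphs. *Combinatorica* 16, 1996.
2. N. Brüstle, T. Elbaz, H. Hatami, O. Kocer and B. Ma. Approximation algorithms for hitting subgraphs. arXiv:2011.14450.
3. R. D. Carr, L. K. Fleischer, V. J. Leung and C. A. Phillips. Strengthening integrality gaps for capacitated network design and covering problems. *SODA*, 2000.
4. I. Dinur, V. Guruswami, S. Khot and O. Regev. A new multilayered PCP and the hardness of hypergraph vertex cover. *SIAM J. Comput.* 34, 2005.
5. A. E. Feldmann, Karthik C. S., E. Lee and P. Manurangsi. A survey on approximation in parameterized complexity: hardness and algorithms. *Algorithms* 13, 2020.
6. M. Grötschel, L. Lovász and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
7. V. Guruswami and E. Lee. Inapproximability of $H$-Transversal/Packing. *SIAM J. Discrete Math.* 31, 2017.
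8. A. Gyárfás, E. Szemerédi and Zs. Tuza. Induced subtrees in graphs of large chromatic number. *Discrete Math.* 30, 1980.
9. W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58, 1963.
10. Karthik C. S. and D. Minzer (communicators). Improved multilayered PCPs and hypergraph vertex cover. arXiv:2609.06775.
11. S. Khot and O. Regev. Vertex cover might be hard to approximate to within $2-\varepsilon$. *J. Comput. Syst. Sci.* 74, 2008.
12. E. Lee. Partitioning a graph into small pieces with applications to path transversal. *Math. Program.* 177, 2019.
13. E. Lee and P. Wang. Strong hardness of approximation for tree transversals. arXiv:2112.01710.
14. N. Littlestone and M. Warmuth. Relating data compression and learnability. Manuscript, 1986.
15. P.-S. Loh. A note on embedding hypertrees. *Electron. J. Combin.* 16, 2009.
16. V. N. Vapnik and A. Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. *Theory Probab. Appl.* 16, 1971.
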